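\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\sd}{\,\mathrm{d}}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\we}{\mathbf{w}}
\newcommand{\tw}{\widetilde{\mathbf{w}}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
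\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\btau}{{\boldsymbol{\tau}}}
\newcommand{\oeps}{\omega_\eps}
\newcommand{\bc}{\overline{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|_K}

\title{\bfseries The Optimal Range for Higher Order Convergence in the Sharp Interface Limit of Navier--Stokes/Allen--Cahn Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes/Allen--Cahn system with non-constant viscosity in two and three dimensions near a smooth solution of its sharp interface limit. Abels, Fei, Liu, and Moser proved error estimates in weighted second order norms for initial errors of size $\eps^{N+1/2}$, where $N\geq3$ is an integer. We show that these estimates hold for every real $N\geq\frac12$ and fail for $0<N<\frac12$. We also improve the $L^\infty$-rate from $\eps^{N-1}$ to the optimal $\eps^{N-1/2}$. If $0<N<\frac12$ and the initial error of the concentration is also small in $L^\infty$, the solution still remains smooth, and the estimates hold with a widened weight. As a consequence, the limit velocity together with the optimal profile is an admissible initial value. The proof displaces the approximate solution by a height function that is driven by the error. This makes the linearized Allen--Cahn operator coercive.
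\end{abstract}

\section{Introduction and Main Result}

In a diffuse interface model two immiscible fluids are separated by a layer of small width $\eps>0$. To justify such a model, one has to show that its solutions approach those of a free boundary problem as $\eps\to0$. Estimates in strong norms are of particular interest, because they describe the layer itself. For models with fluid flow they have been obtained for initial data that agree with an asymptotic expansion to high order. In this paper we determine the order that is actually needed for the Navier--Stokes/Allen--Cahn system \cite{LiuShen}
\begin{subequations}\label{NSAC}
\begin{align}
\p_t\ve_\eps+\ve_\eps\cdot\nabla\ve_\eps-\Div(2\nu(c_\eps)D\ve_\eps)+\nabla p_\eps&=-\eps\Div(\nabla c_\eps\otimes\nabla c_\eps),\qquad \Div\ve_\eps=0,\\
\p_tc_\eps+\ve_\eps\cdot\nabla c_\eps&=\Delta c_\eps-\eps^{-2}f'(c_\eps)
\end{align}
\end{subequations}
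in $Q_{T_0}=\Omega\times(0,T_0)$, with $(\ve_\eps,c_\eps)=(0,-1)$ on $\p\Omega$ and initial values $(\ve_{0,\eps},c_{0,\eps})$. The mobility has been set to one. The limit system is
\begin{subequations}\label{Limit}
\begin{alignat}{2}
\p_t\ve^\pm+\ve^\pm\cdot\nabla\ve^\pm-\nu^\pm\Delta\ve^\pm+\nabla p^\pm&=0,\quad\Div\ve^\pm=0&\qquad&\text{in }\Omega^\pm(t),\\
\llbracket2\nu^\pm D\ve^\pm-p^\pm\mathbf I\rrbracket\no=-\sigma H_{\Gamma_t}\no,\quad\llbracket\ve^\pm\rrbracket&=0,\quad V_{\Gamma_t}-\no\cdot\ve^\pm=H_{\Gamma_t}&&\text{on }\Gamma_t,
\end{alignat}
\end{subequations}
with $\ve^-=0$ on $\p\Omega$. Here $\nu^\pm=\nu(\pm1)$, $\sigma=\int_{-1}^1\sqrt{2f}$, and $\no$ is the normal pointing into $\Omega^+(t)$. The normal velocity $V_{\Gamma_t}$, the mean curvature $H_{\Gamma_t}$ and the jump $\llbracket\cdot\rrbracket$ refer to $\no$. We write $\ve=\ve^\pm$ in $\Omega^\pm(t)$.

\begin{assumption}\label{ass}
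$\Omega\subseteq\R^d$, $d=2,3$, is a bounded smooth domain. The viscosity $\nu$ is smooth and $\inf\nu>0$. The potential $f$ is smooth, even and positive on $(-1,1)$, with $f(\pm1)=f'(\pm1)=0<f''(\pm1)$. Moreover, $(\ve^\pm,p^\pm,\Gamma_t)$ is a smooth solution of \eqref{Limit} on $[0,T_0]$ with $\Gamma_t=\p\Omega^+(t)\subseteq\Omega$.
\end{assumption}

We fix $c_*>1$ with $f'>0$ on $(1,c_*]$. Let $\theta_0$ be the optimal profile, $d_\Gamma$ the signed distance to $\Gamma_t$, $\Gamma(2\delta)$ a tubular neighborhood, and $\oeps=\sqrt{\eps^2+d_\Gamma^2}$. Given an approximate solution $(\ve_A,c_A)$, we denote the errors by
\[
\we=\ve_\eps-\ve_A,\qquad u=c_\eps-c_A,\qquad(\we_0,u_0)=(\we,u)|_{t=0}.
\]
Our starting point is \cite[Theorem 1.2]{AFLM}. There $N\geq3$ is an integer, $(\ve_A,c_A)$ is a matched asymptotic expansion, $|c_{0,\eps}|\leq1$, and
\begin{equation}\label{oldhyp}
\sum_{j+k\leq2}\big\|\tfrac{\oeps^{j+k}}{\eps^j}\nabla^ku_0\big\|_{L^2}+\|\nabla_\btau u_0\|_{L^2(\Gamma_0(2\delta))}+\|\we_0\|_{H^1}\leq R_0\eps^{N+\frac12}.
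\end{equation}
The conclusions are \eqref{convc} and \eqref{convv} below, together with $\|u\|_{L^\infty}\leq R_1\eps^{N-1}$.

Our main result applies to every \emph{approximate solution of order $N$} in the sense of Definition~\ref{def:approx}. By Proposition~\ref{prop:approx} this includes the expansions of \cite{AFLM} with any integer parameter $M\geq N$.

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold, let $N>0$ be real, $0<N'<N$, and let $(\ve_A,c_A)$ be an approximate solution of order $N$. Let $\ve_{0,\eps}\in H^1_0(\Omega)^d$ be divergence free, $c_{0,\eps}+1\in H^2(\Omega)\cap H^1_0(\Omega)$, $|c_{0,\eps}|\leq c_*$, and
\begin{equation}\label{hyp}
\sum_{j=0}^2\eps^{j-1}\|\oeps\nabla^ju_0\|_{L^2}+\|\nabla_\btau u_0\|_{L^2(\Gamma_0(2\delta))}+\|(\we_0,\oeps\nabla\we_0)\|_{L^2}\leq R_0\eps^{N+\frac12}.
\end{equation}
If $N<\frac12$, assume in addition $\|u_0\|_{L^\infty}\leq R_0/|\ln\eps|$. Then there are $\eps_0,R_1>0$ such that, for $\eps\leq\eps_0$, the strong solution of \eqref{NSAC} exists on $[0,T_0]$, is smooth for $t>0$, and has the following properties.
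\begin{enumerate}
\item If $N\geq\frac12$, then
\begin{align}
\|(u,\oeps\nabla u)\|_{L^\infty(0,T_0;L^2)}+\|(\oeps\p_tu,\oeps^2\nabla^2u)\|_{L^2(Q_{T_0})}\qquad&\nonumber\\
+\|(\nabla_\btau u,\oeps\nabla_\btau\nabla u)\|_{L^2(\Gamma(2\delta))}&\leq R_1\eps^N,\label{convc}\\
\|(\we,\oeps\nabla\we)\|_{L^\infty(0,T_0;L^2)}+\|(\oeps^{3/2}\nabla^2\we,\oeps\p_t\we)\|_{L^2(Q_{T_0})}&\leq R_1\eps^{N+\frac12},\label{convv}\\
\|u\|_{L^\infty(Q_{T_0})}&\leq R_1\eps^{N-\frac12}.\label{convinf}
\end{align}
\item If $N<\frac12$, then \eqref{convc} and \eqref{convv} hold with $\oeps$ replaced by $\eps+(|d_\Gamma|-R_1\eps^{N+\frac12})_+$.
\item If $N\leq\frac12$, there is a height function $h_\eps$ on $\Gamma$ with $|h_\eps|\leq R_1\eps^{N+\frac12}$ and
\begin{equation}\label{profile}
\big\|c_\eps-\theta_0\big(\tfrac{d_\Gamma-h_\eps}\eps\big)\big\|_{L^\infty(Q_{T_0})}\leq R_1\big(|\ln\eps|^{\frac12}\|u_0\|_{L^\infty}+\eps^{N'}\big).
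\end{equation}
Here $h_\eps$ is extended constantly along normals, and the profile is read as $\pm1$ outside $\Gamma(2\delta)$.
\end{enumerate}
\end{thm}

Condition \eqref{oldhyp} implies \eqref{hyp} up to a change of $R_0$, since $\eps\leq\oeps\leq C$. Hence part~1 contains the estimates of \cite[Theorem 1.2]{AFLM}. Our second result shows that neither its range nor its rates can be improved.

\begin{thm}\label{thm:sharp}
Let $N>0$ and let $(\ve_A,c_A)$ be an approximate solution of some order larger than $N$. There are $c>0$ and initial values as in Theorem~\ref{thm:main} such that, for all small $\eps$,
\[
\|\we\|_{L^\infty(0,T_0;L^2)}\geq c\eps^{N+\frac12},\quad\|u\|_{L^2(Q_{T_0})}\geq c\eps^{\max\{N,\frac12\}},\quad\|u\|_{L^\infty(Q_{T_0})}\geq c\min\{\eps^{N-\frac12},1\}.
\]
If $N<\frac12$, then moreover $\|\oeps^2\nabla^2u\|_{L^2(Q_{T_0})}\geq c\eps^{2N-\frac12}$. These initial values satisfy \eqref{oldhyp}, and $|c_{0,\eps}|\leq1$ if $N\leq1$.
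\end{thm}

Thus, for $N>0$, the estimate \eqref{convc} holds for all such data if and only if $N\geq\frac12$, and $c_\eps-c_A\to0$ uniformly if and only if $N>\frac12$. The endpoint $N=\frac12$ covers data that involve no expansion at all. Let $\zeta\in C_0^\infty(-2\delta,2\delta)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $[-\delta,\delta]$.

\begin{cor}\label{cor}
Let $\ve_{0,\eps}=\ve|_{t=0}$ and $c_{0,\eps}=\zeta(d_{\Gamma_0})\theta_0(d_{\Gamma_0}/\eps)+(1-\zeta(d_{\Gamma_0}))\operatorname{sgn}d_{\Gamma_0}$, and let $N'<\frac12$. For small $\eps$ the strong solution exists on $[0,T_0]$, and there is $h_\eps$ with $|h_\eps|\leq C\eps$ such that
\[
\|(\ve_\eps-\ve,\oeps\nabla(\ve_\eps-\ve))\|_{L^\infty(0,T_0;L^2)}\leq C\eps,\qquad\big\|c_\eps-\theta_0\big(\tfrac{d_\Gamma-h_\eps}\eps\big)\big\|_{L^\infty(Q_{T_0})}\leq C\eps^{N'}.
\]
\end{cor}

\begin{rem}
We make no claim for $N\leq0$, where the right-hand side of \eqref{convc} does not tend to zero. For $d=3$ the value $N=0$ is also critical for the Navier--Stokes scaling: \eqref{hyp} then admits perturbations $\eps^{-1}\mathbf W((x-x_0)/\eps)$, $x_0\in\Gamma_0$, with an arbitrarily large solenoidal $\mathbf W\in C_0^\infty$. We do not know whether the additional $L^\infty$-assumption for $N<\frac12$ can be dropped.
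\end{rem}

\paragraph{Literature overview.}
The combination of matched asymptotic expansions with a spectral estimate goes back to de Mottoni and Schatzman \cite{dMS} and Chen \cite{Chen}. In two dimensions it was carried over to a Stokes/Allen--Cahn system with $N=2$ by Abels and Liu \cite{AL}, and to \eqref{NSAC} with $N\geq3$ by Abels and Fei \cite{AF}. A mass-conserving variant is treated in \cite{AMu}. The weighted estimates and the case $d=3$ are due to Abels, Fei, Liu, and Moser \cite{AFLM}, which is the closest earlier work. The relative entropy method of Fischer, Laux, and Simon \cite{FLS} needs no expansion. It was applied to \eqref{NSAC} with constant viscosity by Hensel and Liu \cite{HL}, and with vanishing mobility in \cite{AFM}. These results concern norms at the level of the energy.

\paragraph{Strategy and Novelties.}
A velocity error of size $\eps^{N+1/2}$ moves the layer by the same amount. In \cite{AF,AFLM} this displacement is linearized, and the quadratic terms force $N$ to be large. We keep it inside the profile and write $c_\eps=\bc+\phi$, where $\bc$ is $c_A$ displaced by a height $h$. The height solves a heat equation whose source is a large multiple of the component of $\phi$ along $\theta_0'$. This feedback removes the kernel of the linearized Allen--Cahn operator, so $\phi$ is damped at rate $\eps^{-2}$ and can be estimated locally at scale $\eps$. In turn this gives $L^p$-bounds and sharp $L^\infty$-bounds for $h$. The displacement of the viscosity is compensated by an explicit shear flow. The initial layer is handled by the time weight $(t+\eps^2)^{1/4}$.

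Several ingredients have predecessors. Transversal modulation is classical in the stability theory of planar fronts \cite{Kap}. Shifts defined by a parabolic equation driven by the error were used for viscous shocks by Kang, Vasseur, and Wang \cite{KVW}, and an error-dependent height appears in the stretched variable in \cite{AL}. The shear flow is a diffuse version of the compensation field of Fischer and Hensel \cite{FH}. From \cite{AFLM} we take the expansions, the weight, the Stokes lifting and the use of Helmholtz projections of weighted test functions. We do not use the estimates for the linearized system proved there.

Section~\ref{sec:prelim} contains preliminaries, and the displaced approximate solution is introduced in Section~\ref{sec:mod}. Sections~\ref{sec:AC} and~\ref{sec:NS} treat the Allen--Cahn and the Navier--Stokes part. The main results are proved in Section~\ref{sec:conv}.

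\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{Function Spaces and Coordinates}

We put $\Sigma=\Gamma_0$ and
\[
\lambda=\eps^{N+\frac12},\qquad\kappa=\eps^N,\qquad t_\eps=t+\eps^2 .
\]
The norm of $L^p(\Omega)$, or of $L^p(\Sigma)$ for functions on $\Sigma$, is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$. Moreover,
\[
\|\psi\|_{k,\eps}=\sum_{j\leq k}\eps^{j-k}\|\nabla^j\psi\|,\qquad\tn{a}=\|e^{-Kt}a\|_{L^2(0,T)}\quad(K\geq1,\ T\leq T_0).
\]
Constants in $\lesssim$ and $O(\cdot)$ are independent of $\eps$ and $T$. They are also independent of $K$ until $K$ is fixed in Section~\ref{sec:conv}. Throughout, $\eps$ is small, and $O(\eps^\infty)$ denotes terms that are smaller than every power of $\eps$. Our conventions are $(\nabla\ve)_{ij}=\p_jv_i$ and $(\Div\mathbb S)_i=\sum_j\p_j\mathbb S_{ij}$.

A \emph{strong solution} satisfies $\ve_\eps\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$ and $c_\eps\in H^1(0,T;H^1)\cap L^2(0,T;H^3)$. For fixed $\eps$ the standard contraction argument gives a unique local strong solution. It is smooth for $t>0$ and can be continued as long as $\|\ve_\eps\|_{H^1}+\|c_\eps\|_{H^2}$ stays bounded. By the maximum principle, $|c_\eps|\leq c_*$.

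In $\Gamma(3\delta)=\{|d_\Gamma|<3\delta\}$, which stays away from $\p\Omega$, we use coordinates $x=X_0(s,t)+r\no(s,t)$ with $r=d_\Gamma$ and $s\in\Sigma$. Then $\mathrm dx=J\sd r\sd s$. We write $P=\mathbf I-\no\otimes\no$ and $\nabla_\btau=P\nabla$. The derivatives in $s$ are denoted by $\nabla_s$, and a dot is the time derivative at fixed $(r,s)$. Thus $\p_t\psi=\dot\psi+\p_tr\,\p_r\psi+O(|\nabla_s\psi|)$. For $h=h(s,t)$ let $\nabla^\Gamma h(r,s,t)$ be its gradient as a function of $x$. Let $\Delta_t$ be the Laplace--Beltrami operator of $\Gamma_t$, pulled back to $\Sigma$. Then
\begin{equation}\label{lap}
\Delta h=\Delta_th+O(|r||\nabla_s^2h|+|\nabla_sh|),\qquad\p_tr+\ve\cdot\nabla r-\Delta r=O(|r|),
\end{equation}
the latter by \eqref{Limit}. We abbreviate $L^{p,\infty}=L^p(\Sigma;L^\infty(-2\delta,2\delta))$. Integrating $\p_r|\psi|^p$ along normals gives
\begin{equation}\label{trace}
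\|\psi\|_{L^{2,\infty}}\lesssim\|\psi\|^{\frac12}\|\psi\|_{H^1}^{\frac12},\qquad\|\psi\|_{L^{4,\infty}}\lesssim\|\psi\|_{H^1}.
\end{equation}

The following identity is used twice. Let $\mathbb D$ be symmetric, $\nu_1,\nu_2>0$, $\mathbb F=2(\nu_2-\nu_1)\mathbb D$ and $\bbeta=(\nu_2^{-1}-\nu_1^{-1})\,2\nu_1P\mathbb D\no$. Then $\nu_2\bbeta=-P\mathbb F\no$, and therefore
\begin{equation}\label{shear}
\mathbb F+2\nu_2\sym(\bbeta\otimes\no)=\mathbb F^\btau+(\no\cdot\mathbb F\no)\mathbf I,\qquad\mathbb F^\btau:=P\mathbb FP-(\no\cdot\mathbb F\no)P.
\end{equation}
Since $\mathbb F^\btau\no=0$, we have $|\Div\mathbb F^\btau|\lesssim|\mathbb F|+|\nabla_s\mathbb F|$.

\subsection{Approximate Solutions}

The optimal profile solves $\theta_0''=f'(\theta_0)$, $\theta_0(0)=0$, $\theta_0(\pm\infty)=\pm1$. Its derivatives decay exponentially. We work with the truncation
\[
\theta(\rho)=\zeta(\delta\eps^{\frac14}\rho)\theta_0(\rho)+(1-\zeta(\delta\eps^{\frac14}\rho))\operatorname{sgn}\rho,\qquad\Theta(\rho)=\int_{-\infty}^\rho\theta'^2 .
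\]
Then $\theta'$ is supported in $|\rho|\leq2\eps^{-1/4}$ and $\theta''-f'(\theta)=O(\eps^\infty)$ in every $C^k$. Functions such as $\theta(r/\eps)$ are extended by constants outside $\Gamma(2\delta)$. Let $E_0=e^{-a|r|/\eps}$ in $\Gamma(2\delta)$ and $E_0=0$ elsewhere, for some $a>0$.

\begin{defn}\label{def:approx}
A family $(\ve_A,c_A)$ is an \emph{approximate solution of order $N$} if the following holds uniformly in $\eps$.
\begin{enumerate}
\item[(A1)] $c_A=\theta(y/\eps)+\eps^2c_2$ is smooth. Here $y=r-\eps h_A(s,t)$, $h_A$ is bounded in every $C^k$, and $\eps^j|\nabla^jc_2|\lesssim E_0$ for $j\leq2$.
\item[(A2)] $\ve_A$ and $\nabla\ve_A$ are Lipschitz in $(x,t)$, $\ve_A|_{\p\Omega}=0$, $|\ve_A-\ve|\lesssim\eps$, $|\nabla\ve_A|\lesssim1$ and $|\nabla^2\ve_A|\lesssim1+\eps^{-1}E_0$. In $\Gamma(2\delta)$ the first derivatives of $D\ve_A$ in $(s,t)$ and its second derivatives in $s$ are bounded. So is $\p_r\mathbf a$, where $\mathbf a=2\nu(\theta(y/\eps))P(D\ve_A)\no$ is the shear stress.
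\item[(A3)] For some pressure $p_A$, the residuals $\mathbf R_\eps$, $G_\eps=\Div\ve_A$, $S_\eps$ of the three equations in \eqref{NSAC} satisfy
\[
|\mathbf R_\eps|+|S_\eps|+\eps|\nabla S_\eps|+|\nabla G_\eps|+|\p_tG_\eps|\lesssim\lambda(1+\eps^{-1}E_0),\qquad|G_\eps|\lesssim\lambda .
\]
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:approx}
\begin{enumerate}
\item The expansion of \cite[Theorem 2.11]{AFLM} with parameter $M\in\mathbb N$ has order $M+\frac12$, and hence every smaller order.
\item There is an approximate solution of order $\frac12$ with $c_A=\theta(r/\eps)$ and $|\nabla(\ve_A-\ve)|\lesssim\eps+E_0$.
\end{enumerate}
\end{prop}

\begin{proof}
1. We recall from \cite[Section 2.6]{AFLM}, which is based on \cite{AF}, the facts that we need. Near $\Gamma$ the functions $c_A,\ve_A,p_A$ are finite sums
\[
\theta_0(\rho)+\sum_{k\geq2}\eps^k\hat c_k,\qquad\sum_{k\geq0}\eps^k\hat\ve_k,\qquad\sum_{k\geq-1}\eps^k\hat p_k,
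\]
evaluated at $(\rho,x,t)$ with $\rho=y/\eps$. They are glued to smooth outer expansions by $\zeta(r)$, and $\ve_A$ is corrected by a smooth field of size $\eps^{M+1}$. As $\rho\to\pm\infty$, the coefficients converge exponentially, with all derivatives, to the outer ones. These vanish for $\hat c_k$. The function $\hat p_{-1}$ depends only on $\rho$, and $\hat\ve_0=\ve^-+r\hat\eta(\rho)\mathbf u_0(x,t)$ with a smooth step function $\hat\eta$ and $r\mathbf u_0=\ve^+-\ve^-$. Finally,
\[
|\mathbf R_\eps|+|S_\eps|+|\nabla G_\eps|+|\p_tG_\eps|\lesssim\eps^{M+1},\qquad|G_\eps|+\oeps^2|\nabla S_\eps|\lesssim\eps^{M+2}.
\]
This gives (A1) and (A3). Since $\eps^{-1}\p_\rho\hat\ve_0=(\rho+h_A)\hat\eta'\mathbf u_0$, the gradient $\nabla\ve_A$ is a function of $(\rho,x,t)$ with bounded derivatives and exponentially decaying $\rho$-derivative. This gives (A2), except for the bound on $\p_r\mathbf a$.

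To obtain it, let $\mathbf e\perp\no$ be a unit vector and $\mathbf t=\mathbf e+\eps(\mathbf e\cdot\nabla^\Gamma h_A)\no$, so that $\mathbf t\cdot\nabla\rho=0$. Then $\mathbf t\cdot\nabla p_A$ and $\eps\Delta c_A\,\mathbf t\cdot\nabla c_A+\frac\eps2\mathbf t\cdot\nabla|\nabla c_A|^2$ are bounded. By the momentum equation, $\mathbf t\cdot\Div(2\nu(c_A)D\ve_A)$ is bounded. It equals $\mathbf e\cdot\p_r\mathbf a+O(1)$.

2. Let $\nu_*=\nu^\pm$ in $\Omega^\pm(t)$, $c_A=\theta(r/\eps)$, $\mathbf a^0=2\nu_*P(D\ve)\no$, and
\[
\bbeta^0=(\nu(c_A)^{-1}-\nu_*^{-1})\mathbf a^0,\qquad\ve_A=\ve+\zeta(r)\int_{-2\delta}^r\bbeta^0\sd r'.
\]
By \eqref{Limit}, $\mathbf a^0$ is continuous and $\nabla\ve$ jumps by $\llbracket\nu_*^{-1}\rrbracket\mathbf a^0\otimes\no$. We have $\nabla\ve_A=\nabla\ve+\bbeta^0\otimes\no+\bM^0$, where $\bM^0$ and its $(s,t)$-derivatives are $O(\eps)$ and $|\p_r\bM^0|\lesssim\eps+E_0$. Hence $\nabla\ve_A$ is continuous and $\mathbf a=\mathbf a^0+2\nu(c_A)P(\sym\bM^0)\no$. This yields (A2) and the bounds for $G_\eps=\operatorname{tr}\bM^0$. The bounds for $S_\eps$ follow from \eqref{lap}.

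For $\mathbf R_\eps$ we subtract the limit equation. In the sense of distributions its right-hand side is $-\sigma\zeta\Delta r\,\nabla\chi_{\Omega^+}$. The inertial terms differ by $O(\eps+E_0)$. By \eqref{shear}, the viscous stresses differ by a multiple of $\mathbf I$ and by $\mathbb F^\btau+2\nu(c_A)\sym\bM^0$, whose divergence is $O(\eps+E_0)$. Modulo gradients, the capillary forces differ by $(\Theta(r/\eps)-\sigma\chi_{\Omega^+})\nabla(\zeta\Delta r)=O(\eps+E_0)$.
\end{proof}

\subsection{Local Norms at Scale $\eps$}

With a constant $\vartheta>0$, to be fixed in Lemma~\ref{lem:coerc}, we define for $2\leq p\leq\infty$
\[
\mathcal M\psi(x_0)=\Big(\eps^{-d}\int_\Omega e^{-2\vartheta|x-x_0|/\eps}|\psi|^2\sd x\Big)^{\frac12},\qquad[\psi]_p=\eps^{-\frac1p}\|\mathcal M\psi\|_{L^p(\R^d)}.
\]

\begin{lem}\label{lem:local}
\begin{enumerate}
\item $[\psi]_2\simeq\eps^{-\frac12}\|\psi\|$, $[1]_p\lesssim\eps^{-\frac1p}$, and $[\psi]_p\lesssim\eps^{-2(\frac1q-\frac1p)}[\psi]_q$ for $2\leq q\leq p$.
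\item If $\psi$ is supported in $\Gamma_t(2\delta)$, then $[\psi]_p\lesssim\eps^{-\frac12}\|\psi\|_{L^p(\Sigma;L^2(-2\delta,2\delta))}$.
\item $\|\psi\|_\infty\leq\mu\eps\|\nabla\psi\|_\infty+C_\mu[\psi]_\infty$ for $\mu>0$, and $\int|\psi|\varphi^2\lesssim\eps^2[\psi]_\infty\|\varphi\|_{1,\eps}^2$ for $\varphi\in H^1_0(\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part 1 follows from Fubini's theorem and the fact that $\mathcal M\psi$ changes by a bounded factor on balls of radius $\eps$. Part 2 is clear for $p=2$. For $p=\infty$ it follows from $\int_\Sigma\sup_re^{-2\vartheta|x-x_0|/\eps}\sd s\lesssim\eps^{d-1}$. The remaining cases follow by interpolating the linear map $|\psi|^2\mapsto(\mathcal M\psi)^2$. For part 3, average over small balls, respectively apply H\"older's inequality and the rescaled embedding $H^1\hookrightarrow L^4$ on cubes of side $\eps$.
\end{proof}

\begin{lem}\label{lem:data}
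Let \eqref{hyp} hold, and let $I_0=\|e^{-t/\eps^2}\nabla e^{t\Delta}u_0\|_{L^2(0,T_0;L^\infty)}$, where $\Delta$ is the Dirichlet Laplacian. Then $[u_0]_p\lesssim\kappa$ for every $p<\infty$, and
\[
\|u_0\|_\infty+I_0\lesssim\lambda/\eps,\qquad I_0\lesssim\kappa+|\ln\eps|^{\frac12}\|u_0\|_\infty .
\]
\end{lem}

\begin{proof}
Since $H^1(\Sigma)\hookrightarrow L^p(\Sigma)$, Minkowski's inequality and Lemma~\ref{lem:local} give
\[
[\zeta u_0]_p\lesssim\eps^{-\frac12}\big(\|u_0\|+\|\nabla_\btau u_0\|_{L^2(\Gamma_0(2\delta))}\big)\lesssim\kappa,\qquad[(1-\zeta)u_0]_p\lesssim\eps^{-\frac32}\|(1-\zeta)u_0\|\lesssim\kappa.
\]
Next we show
\begin{equation}\label{L12}
\|u_0\|_\infty\lesssim\lambda\eps^{-1},\qquad\|u_0\|_{12}\lesssim\lambda\eps^{-\frac12}.
\end{equation}
For $(1-\zeta)u_0$ both bounds follow from $\|\cdot\|_\infty^2\lesssim\|\cdot\|_{H^1}\|\cdot\|_{H^2}$. Let $\tilde u$ be $u_0$ localized in a chart $(s,r)\in\R^2\times\R$. If $d=2$, we multiply by a fixed bump function of an additional tangential variable. With $m(\xi)=|\xi'|+\eps^2|\xi|^2$, \eqref{hyp} gives $\|m\mathcal F\tilde u\|_2\lesssim\lambda$. By scaling, $\|1/m\|_q=C_q\eps^{2-6/q}$, and $C_q<\infty$ for $\frac32<q<\frac52$. The Hausdorff--Young and H\"older inequalities with $q=2$ and $q=\frac{12}5$ yield \eqref{L12}.

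Finally, $\|u_0\|_{H^2}\lesssim\lambda\eps^{-2}$, and $\|\nabla e^{t\Delta}u_0\|_\infty$ is bounded by a multiple of each of
\[
t^{-\frac14}\|u_0\|_{H^2},\qquad t^{-\frac58}\|u_0\|_{12},\qquad t^{-\frac12}\|u_0\|_\infty .
\]
Using the first for $t<\eps^4$ and the second for $t>\eps^4$ gives $I_0\lesssim\lambda/\eps$. Using the first for $t<\eps^6$ and the third for $t>\eps^6$ gives the last claim.
\end{proof}

\subsection{Parabolic and Weighted Elliptic Regularity}

\begin{lem}\label{lem:heat}
Let $\p_th-\Delta_th=g$ on $\Sigma\times(0,T)$ with $h(0)=0$. For $2\leq p<\infty$, $\alpha\in\{0,\frac14\}$ and $j\geq0$,
\begin{gather*}
\tn{t_\eps^\alpha\big(\|h\|_{W^{j+2}_p}+\|\p_th\|_{W^j_p}+K\|h\|_{W^j_p}\big)}\lesssim\tn{t_\eps^\alpha\|g\|_{W^j_p}},\\
\|h(t)\|_\infty\lesssim\int_0^t(t-t')^{-\frac14}\|g\|_4\sd t',\qquad\|h(t)\|_{C^{j+1}}\lesssim\int_0^t(t-t')^{-\frac12}\|g\|_{C^j}\sd t'.
\end{gather*}
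\end{lem}

\begin{proof}
The second line is the usual smoothing property, as $\dim\Sigma\leq2$. For $K=0$ and the weight $t^\alpha$, the first line is maximal $L^2$-regularity with a power weight, see \cite{PS} and \cite[Chapter 6]{PSbook}. The weight $t_\eps^\alpha\simeq t^\alpha+\eps^{2\alpha}$ is obtained by addition. Since $\|h(t)\|_{W^j_p}\lesssim\int_0^t\|g\|_{W^j_p}$, the function $Ke^{-Kt}\|h\|_{W^j_p}$ is dominated by the maximal function of $e^{-Kt}\|g\|_{W^j_p}$. The maximal operator is bounded in $L^2(\mathrm dt)$ and in $L^2(t^{2\alpha}\mathrm dt)$, which controls the third term. Now apply the case $K=0$ to $e^{-Kt}h$.
\end{proof}

\begin{lem}\label{lem:stokes}
Let $\omega>0$ be bounded, Lipschitz, and bounded below near $\p\Omega$. If $\mathbf z\in H^2\cap H^1_0$ and $\pi\in H^1$ satisfy $-\Delta\mathbf z+\nabla\pi=\ff$ and $\Div\mathbf z=G$, then
\[
\|\omega(\nabla^2\mathbf z,\nabla\pi)\|\lesssim\|\omega(\ff,\nabla G)\|+\|(\nabla\mathbf z,\pi)\|.
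\]
The constant depends on $\omega$ only through the three bounds assumed.
\end{lem}

\begin{proof}
Cover $\Omega$ with bounded overlap by balls of radius $c\,\omega(x)$. On interior balls, subtract the mean of $\mathbf z$ and use the rescaled interior $H^2$-estimate for the Stokes system. The balls at the boundary have radius of order one, and we use the local boundary estimate \cite[Sections IV.4, IV.5]{Galdi}. Summation gives the claim.
\end{proof}

For $G$ with mean value zero, let $\mathcal BG$ be the solution $\mathbf z$ with $\ff=0$. As in \cite[Lemma 2.15]{AFLM}, the weak theory, duality and Lemma~\ref{lem:stokes} give
\begin{equation}\label{lift}
\|\mathcal BG\|_{H^1}\lesssim\|G\|,\qquad\|\mathcal BG\|\lesssim\|G\|_{(H^1)'},\qquad\|\omega\nabla^2\mathcal BG\|\lesssim\|(G,\omega\nabla G)\|.
\end{equation}

\section{The Displaced Approximate Solution}\label{sec:mod}

From now on the assumptions of Theorem~\ref{thm:main} are in force. For $h$ small in $C^1(\Sigma)$ we set
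\[
\gamma(s,t)=\big(1+|\nabla^\Gamma h(h(s),s,t)|^2\big)^{-\frac12},\qquad z=\gamma(y-h),\qquad k=z-y .
\]
The factor $\gamma$ makes $z$ an approximate distance to the displaced interface. For a function $\Psi$ on $\R$ we write $\Psi_z=\Psi(z/\eps)$ and $\Psi_y=\Psi(y/\eps)$. Let
\[
U=\theta_z-\theta_y,\qquad\bc=c_A+U,\qquad\phi=c_\eps-\bc,\qquad\Pi\psi(s)=\frac1\eps\int_{-2\delta}^{2\delta}\theta_z'\psi J\sd r .
\]
Let $\mathcal J=e^{\varsigma\eps^2\Delta_\Sigma}$, where $\varsigma>0$ is fixed in Lemma~\ref{lem:coerc}. We define $h$ by
\begin{equation}\label{heq}
\p_th-\Delta_th=g:=-\eps^{-1}\mathcal J\Pi\phi,\qquad h|_{t=0}=0 .
\end{equation}
For given $c_\eps$, the right-hand side is continuous in $t$ and locally Lipschitz as a function of $h\in C^1(\Sigma)$ with values in any $C^j(\Sigma)$. Hence \eqref{heq} has a unique solution, smooth in $s$, as long as $c_\eps$ exists and $\|h\|_{C^1}$ stays small. We measure $h$ by
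\[
A_0=|h|+\eps|\nabla_sh|,\qquad A_1=|h|+|\nabla_sh|,\qquad A_2=A_1+\sum_{j=0}^2\eps^j\big(|\nabla_s^{j+2}h|+|\nabla_s^j\p_th|\big),
\]
and by
\[
\cH(t)=t_\eps^{-\frac34}\|h\|+t_\eps^{-\frac14}\|A_1\|+t_\eps^{\frac14}\|A_2\|.
\]
Note that $t_\eps^{-3/4}\|A_0\|+\eps^{1/2}\|A_2\|\lesssim\cH$.

Let $\eta=\eps^{\frac12\min\{N,\frac12\}}$. Until the continuation argument in Section~\ref{sec:conv} we assume that on $[0,T]$
\begin{equation}\label{boot}
A_1+\eps A_2\leq\eta,\qquad[\phi]_\infty\leq\eta,\qquad\|h\|_\infty+\|\we\|+\eps\|\nabla\we\|\leq\eps^{\frac12}\eta .
\end{equation}
In particular $\|\we\|_3\lesssim\eta$ and $\eps^{1/2}\|\we\|_6\lesssim\eta$. We use the weight
\[
\omega=\eps+\min\Big\{\Big(|d_\Gamma|-\sup_{\Sigma\times[0,T]}|h|\Big)_+,\delta\Big\}\lesssim\oeps .
\]
It is uniformly Lipschitz in $(x,t)$ and constant near $\p\Omega$. In $\Gamma(2\delta)$ it satisfies $\omega\leq\eps+\dist(r,[0,h])$, where $[0,h]$ is the segment between $0$ and $h(s,t)$. We put
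\[
\|\ff\|_Y=\|\ff\|_{H^{-1}}+\|\omega\ff\|.
\]
Let $E=e^{-a|y|/\eps}+e^{-a|z|/\eps}$ in $\Gamma(2\delta)$ and $E=0$ elsewhere. The constant $a>0$ will be decreased finitely many times in order to absorb powers of $|y|/\eps$ and $|z|/\eps$.

The chain rule and \eqref{boot} give $|\gamma-1|\lesssim|\nabla_sh|^2$, $|\nabla_s\gamma|\lesssim A_1A_2$ and
\[
\eps|\nabla_s^2\gamma|+\eps^2|\nabla_s^3\gamma|+\eps|\dot\gamma|+\eps^2|\nabla_s\dot\gamma|\lesssim\eta A_2 .
\]
Hence $k'=k+h=(\gamma-1)(y-h)$ satisfies
\begin{equation}\label{kest}
|\nabla k'|\lesssim\big(1+\tfrac{|z|}\eps\big)\eta A_1,\qquad|(\nabla^2k',\p_tk')|+\eps|\nabla(\nabla^2k',\p_tk')|\lesssim\big(1+\tfrac{|z|}\eps\big)\eta A_2 .
\end{equation}
In particular,
\begin{equation}\label{cbar}
\eps|\nabla\bc|+\eps^2|\nabla^2\bc|\lesssim E,\qquad\omega|\nabla\bc|+\eps\omega|\nabla^2\bc|+\omega|\nabla^2\ve_A|\lesssim1 .
\end{equation}

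For $A=A(s,t)\geq0$ we write $W=\cO(A)$ if $W$ is supported in $\Gamma(2\delta)$ and, for every $j\geq0$,
\[
\int(\omega/\eps)^j|W|\sd r+\Big(\eps\int(\omega/\eps)^{2j}|W|^2\sd r\Big)^{\frac12}\leq C_jA .
\]
For example, $\eps^{-1}EA=\cO(A)$. By \eqref{trace},
\begin{equation}\label{Oest}
W=\cO(A)\quad\Longrightarrow\quad\|\omega^jW\|\lesssim\eps^{j-\frac12}\|A\|,\qquad\|W\|_{(H^1)'}+\|W\|_Y\lesssim\|A\|.
\end{equation}

\begin{lem}\label{lem:shift}
Let $\Psi$ be one of $\theta,\Theta,\nu(\theta),1/\nu(\theta)$, and let $W=\Psi_z-\Psi_y$. Then $W$ is supported in $|r|\lesssim\eta\eps^{1/2}$, $|W|+\eps|\nabla W|\lesssim\min\{1,A_0/\eps\}$, and
\begin{gather*}
W,\ \eps\nabla W,\ \eps^2\p_r^2W=\cO(A_0),\qquad\nabla_sW,\ \eps\p_r\nabla_sW=\cO(A_1),\qquad\dot W=\cO(A_2),\\
\nabla_s^2W=\p_rW_1+\cO(A_2)\quad\text{with}\quad W_1,\ \eps\p_rW_1=\cO(A_1).
\end{gather*}
\end{lem}

\begin{proof}
The support lies within distance $C\eps^{3/4}\leq C\eta\eps^{1/2}$ of $[0,h]$. Comparing both terms with $\Psi((y-h)/\eps)$, we obtain
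\[
|W|\lesssim|\nabla_sh|^2E+\min\{1,|h|/\eps\}\,e^{-a\dist(r,[0,h])/\eps}.
\]
Thus $W=\cO(A_0)$. The same bound holds with $\Psi$ replaced by its derivatives. Now use $\p_rz=\gamma$, $\p_ry=1$ and
\[
\nabla_sW=\eps^{-1}\Psi'_z\nabla_sk+\eps^{-1}(\Psi'_z-\Psi'_y)\nabla_sy,
\]
as well as the analogous formula for $\dot W$. All $(s,t)$-derivatives of $y$ are $O(\eps)$, so \eqref{kest} gives the bounds for the first derivatives, $\p_r^2W$ and $\p_r\nabla_sW$. The only term in $\nabla_s^2W$ that is not $\cO(A_2)$ is $\eps^{-2}\Psi''_z\nabla_sk\otimes\nabla_sk$. Since $\p_r\nabla_sk=\nabla_s\gamma$, it equals $\p_rW_1+\cO(A_2)$ with $W_1=(\eps\gamma)^{-1}\Psi'_z\nabla_sk\otimes\nabla_sk$.
\end{proof}

\begin{lem}\label{lem:res}
Let $\cK\psi=\eps^{-2}\theta'_z\mathcal J\Pi\psi$. Then
\begin{equation}\label{phieq}
\p_t\phi+\ve_\eps\cdot\nabla\phi-\Delta\phi+\eps^{-2}(f'(c_\eps)-f'(\bc))+\cK\phi=F:=-\we\cdot\nabla\bc-S_\eps+F',
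\end{equation}
where $F=0$ near $\p\Omega$ and, up to $O(\eps^\infty)$,
\[
|F'|\lesssim\eps^{-1}E(A_1+\eta A_2),\qquad\eps|\nabla F'|\lesssim\eps^{-1}EA_2 .
\]
\end{lem}

\begin{proof}
Let $\mathcal D=\p_t+\ve_A\cdot\nabla-\Delta$. Since $\cK\phi=-\eps^{-1}\theta_z'g$, equation \eqref{phieq} holds with
\[
-F'=\mathcal DU+\eps^{-2}(f'(\bc)-f'(c_A))+\eps^{-1}\theta'_zg.
\]
Up to $O(\eps^\infty)$ this is the sum of the five terms
\begin{gather*}
\eps^{-1}\theta'_z(\mathcal Dk+g),\qquad\eps^{-1}(\theta'_z-\theta'_y)\mathcal Dy,\qquad-\eps^{-2}\theta''_z(|\nabla z|^2-|\nabla y|^2),\\
-(\theta''_z-\theta''_y)|\nabla^\Gamma h_A|^2,\qquad c_2\int_0^1\big(f''(\theta_z+\mu\eps^2c_2)-f''(\theta_y+\mu\eps^2c_2)\big)\sd\mu .
\end{gather*}
By \eqref{lap}, \eqref{heq} and \eqref{kest}, we have $\mathcal Dk+g=O(A_1+(1+|z|/\eps)\eta A_2)$. This settles the first term.

For $j\geq1$ we have $|\theta^{(j)}_z-\theta^{(j)}_y|\lesssim\min\{1,A_1/\eps\}E$. Moreover, $|\mathcal Dy|E\lesssim(|y|+\eps)E\lesssim(\eps+A_1)E$ by \eqref{lap} and (A2). This settles the second and the fourth term. The fifth is $O(E_0|U|)$.

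In the third term we use $\nabla z=\gamma\nabla(y-h)+z\nabla\ln\gamma$. The choice of $\gamma$ and $|r-h|\lesssim|z|+\eps$ give
\[
\gamma^2|\nabla(y-h)|^2-|\nabla y|^2=O((|z|+\eps)A_1).
\]
The terms containing $z\nabla\ln\gamma$ are $O(|z|(1+|z|/\eps)\eta A_2)$. This proves the bound for $F'$.

Finally we apply $\eps\nabla$ to the five terms. If it falls on a profile or on $c_2$, the result is estimated as before. Otherwise we use that $\nabla\mathcal Dy$ is bounded and that, by \eqref{kest}, $\eps|\nabla(\mathcal Dk+g)|$ and $|\nabla(|\nabla z|^2-|\nabla y|^2)|$ are bounded by $A_2$ times a power of $1+|z|/\eps$.
\end{proof}

\section{Estimates for the Allen--Cahn Part}\label{sec:AC}

\subsection{Energy-Type Estimates}

\begin{lem}\label{lem:coerc}
One can choose $\varsigma,\vartheta,c>0$ such that
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|m\phi\|^2+c\eps^{-2}\|m\phi\|^2\leq\|mF\|\|m\phi\|
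\]
for every Lipschitz function $m>0$ on $\R^d\times[0,T]$ with $\eps|\nabla m|+\eps^2|\p_tm|\leq\vartheta m$. Moreover,
\begin{equation}\label{gest}
\eps^j\|\nabla_s^jg\|_p\leq C_j\eps^{-1}[\phi]_p\qquad\text{for }j\geq0,\ 2\leq p\leq\infty .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: Coercivity.} We claim that
\[
q(\psi):=\|\nabla\psi\|^2+\eps^{-2}\int f''(\bc)\psi^2+\eps^{-1}\|\Pi\psi\|^2\gtrsim\|\psi\|_{1,\eps}^2 .
\]
The operator $-\p_\rho^2+f''(\theta_0)$ on $\R$ is nonnegative. Its kernel is spanned by $\theta_0'>0$, and its essential spectrum is $[f''(1),\infty)$. Hence
\[
\int(\varphi'^2+f''(\theta_0)\varphi^2)+\Big(\int\theta_0'\varphi\Big)^2\gtrsim\int\varphi^2 .
\]
Let $\zeta_1^2+\zeta_2^2=1$, where $\zeta_1=1$ in $\Gamma(\delta)$ and $\zeta_1$ is supported in $\Gamma(2\delta)$. On each normal line we apply the inequality to $\varphi=\zeta_1J^{1/2}\psi$ in the variable $\rho=(y-h)/\eps$. We have $f''(\bc)=f''(\theta_0(\rho))+O(\eta)$ and
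\[
\Pi\psi=J^{1/2}|_{r=h}\int\theta_0'\varphi\sd\rho+O(\eta\|\varphi\|_{L^2(\mathrm d\rho)}).
\]
On the support of $\zeta_2$ we have $f''(\bc)\geq c$. Derivatives of $\zeta_j$ and $J$ contribute $O(\eps\|\psi\|_{1,\eps}^2)$. Thus $q(\psi)\geq c\eps^{-2}\|\psi\|^2-C\eta\|\psi\|_{1,\eps}^2$. Together with $q(\psi)\geq\|\nabla\psi\|^2-C\eps^{-2}\|\psi\|^2$ this gives the claim.

Since $|\nabla_s\theta'_z|\lesssim\eps^{-1}E$, we have $\|\nabla_s\Pi\psi\|\lesssim\eps^{-1/2}\|\psi\|_{1,\eps}$. Therefore
\[
\eps^{-1}\|\Pi\psi\|^2-(\cK\psi,\psi)=\eps^{-1}((1-\mathcal J)\Pi\psi,\Pi\psi)\leq\varsigma\eps\|\nabla_s\Pi\psi\|^2\leq C\varsigma\|\psi\|_{1,\eps}^2 .
\]
We fix $\varsigma$ so small that the claim persists with $(\cK\psi,\psi)$ in place of $\eps^{-1}\|\Pi\psi\|^2$.

\emph{Step 2: Weights.} We have $|x-x'|\lesssim|z(x)|+|z(x')|+\dist(s,s')$. By the Gaussian bounds for $\mathcal J$, the kernel of $\cK$ thus satisfies
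\begin{equation}\label{kernel}
|\cK(x,x')|+\eps|\nabla_x\cK(x,x')|\lesssim\eps^{-2-d}e^{-c|x-x'|/\eps}.
\end{equation}
By Schur's test, $m\cK m^{-1}-\cK$ has norm $O(\vartheta\eps^{-2})$ in $L^2$ if $\vartheta$ is small.

We test \eqref{phieq} with $m^2\phi$ and put $\psi=m\phi$. The terms containing $\p_tm$ or $|\nabla m|^2$, and the commutator with $\cK$, are $O(\vartheta\|\psi\|_{1,\eps}^2)$. Since $\Div\ve_\eps=0$, the transport term is bounded by
\[
\vartheta\eps^{-1}\int|\ve_\eps|\psi^2\lesssim\vartheta\eps^{-1}\big(\|\psi\|^2+\|\we\|_3\|\psi\|\|\psi\|_6\big)\lesssim\vartheta\|\psi\|_{1,\eps}^2 .
\]
We fix $\vartheta$ so that these terms are absorbed. The Taylor remainder of $f'$ contributes at most $C\eps^{-2}\int|\phi|\psi^2\lesssim\eta\|\psi\|_{1,\eps}^2$ by Lemma~\ref{lem:local}. This proves the differential inequality.

The Gaussian bounds also give
\[
\eps^{j+1}|\nabla_s^jg(s)|\lesssim\eps^{-d}\int e^{-c|x-x_0|/\eps}|\phi|\sd x\lesssim\mathcal M\phi(x_0)
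\]
for every $x_0$ on the normal line through $s$ with $|z(x_0)|\leq\eps$, provided $\vartheta<c$. Integration over these $x_0$ yields \eqref{gest}.
\end{proof}

\begin{prop}\label{prop:X}
Let $2\leq p<\infty$, $\alpha\in\{0,\frac14\}$, and let $K$ be large, depending on $p$. Then
\begin{gather*}
X_{p,\alpha}:=\tn{t_\eps^\alpha\big(\|A_2\|_p+K^{\frac12}\|A_1\|_p+\eps^{-1}[\phi]_p\big)}\lesssim\eps^{2\alpha}\kappa+\tn{t_\eps^\alpha[E\we]_p},\\
\sup_te^{-Kt}[\phi]_p\lesssim\kappa+\tn{[E\we]_p},\qquad\tn{\cH}\lesssim X_{2,\frac14}.
\end{gather*}
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:coerc} with $m=e^{-\vartheta|x-x_0|/\eps}$ and take the $L^p$-norm in $x_0$. Since $\phi|_{t=0}=u_0$,
\begin{equation}\label{duh}
[\phi(t)]_p\leq e^{-ct/\eps^2}[u_0]_p+\int_0^te^{-c(t-t')/\eps^2}[F]_p\sd t'.
\end{equation}
Here $[u_0]_p\lesssim\kappa$ by Lemma~\ref{lem:data}. Lemmas~\ref{lem:local} and~\ref{lem:res} give
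\[
\eps[F]_p\lesssim[E\we]_p+\|A_1\|_p+\eta\|A_2\|_p+\lambda .
\]
We have $\|t_\eps^\alpha e^{-ct/\eps^2}\|_{L^2}\lesssim\eps^{1+2\alpha}$ and $t_\eps\leq t'_\eps(1+(t-t')/\eps^2)$ for $t'\leq t$. Young's convolution inequality therefore yields
\[
\tn{t_\eps^\alpha\eps^{-1}[\phi]_p}\lesssim\eps^{2\alpha}\kappa+\tn{t_\eps^\alpha[E\we]_p}+(K^{-\frac12}+\eta)X_{p,\alpha}.
\]
By \eqref{gest}, Lemma~\ref{lem:heat} for $j\leq2$ and interpolation, the left-hand side controls $X_{p,\alpha}$. So the last term can be absorbed.

The second estimate follows from \eqref{duh} and the Cauchy--Schwarz inequality. For the third, note that $e^{-Kt}\|h(t)\|\leq\int_0^te^{-Kt'}\|\p_th\|\sd t'$. Hardy's inequality gives $\tn{t_\eps^{-3/4}\|h\|}\lesssim\tn{t_\eps^{1/4}\|\p_th\|}$, and the middle term of $\cH$ follows by interpolation.
\end{proof}

\subsection{Weighted Higher Order Estimates}

We set
\[
\Phi_2(t)=\sum_{j=0}^2\eps^{j-1}\|\omega\nabla^j\phi\|,\qquad\Phi_3(t)=\sum_{j=0}^3\eps^{j-2}\|\omega\nabla^j\phi\|.
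\]
Note that $\eps^{-1}\|\phi\|+\|\nabla\phi\|+\|\omega\nabla^2\phi\|\lesssim\Phi_3$.

\begin{prop}\label{prop:Phi}
$\displaystyle\sup_te^{-Kt}\Phi_2+\tn{\Phi_3+\|\omega\p_t\phi\|}\lesssim\lambda+\tn{\cH+\|\we\|+\eps\|\nabla\we\|}$.
\end{prop}

\begin{proof}
Let $m$ be the sum of a large multiple of $\eps$ and the mollification of $\omega$ in $x$ at scale $\eps$. Then $m\simeq\omega$, $m$ is constant near $\p\Omega$, and Lemma~\ref{lem:coerc} applies to $m$. Moreover, $|\nabla^{j+1}m|+|\nabla^j\p_tm|\lesssim\eps^{-j}$. For $\psi=m\phi$ we have $\Phi_j\simeq\eps\|\psi\|_{j,\eps}$, $j=2,3$.

Let $L=-\Delta+\eps^{-2}$ with Dirichlet conditions. By \eqref{phieq}, $\p_t\psi+L\psi=\tilde F$ with $\tilde F|_{\p\Omega}=0$. Using \eqref{cbar} and \eqref{kernel} we find
\[
\|\tilde F\|_{1,\eps}\lesssim\|mF\|_{1,\eps}+\eps^{-1}\|\psi\|_{2,\eps}+\|m\we\cdot\nabla\phi\|_{1,\eps}.
\]
The rescaled product estimate $H^1\cdot H^2\subseteq H^1$ bounds the last term by $C\eps^{1/2}\|\we\|_{1,\eps}\|\psi\|_{3,\eps}\lesssim\eta\|\psi\|_{3,\eps}$. The middle term is at most $\mu\|\psi\|_{3,\eps}+C_\mu\eps^{-3}\|\psi\|$ for any $\mu>0$. Since $\|L^{j/2}\psi\|\simeq\|\psi\|_{j,\eps}$ for $j\leq3$, testing with $L^2\psi$ gives
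\[
\tfrac{\mathrm d}{\mathrm dt}\|L\psi\|^2+c\|\psi\|_{3,\eps}^2\lesssim\|mF\|_{1,\eps}^2+\eps^{-6}\|\psi\|^2 .
\]
We remove the last term by adding a large multiple of $\eps^{-4}$ times the inequality of Lemma~\ref{lem:coerc}. Then we multiply by $\eps^2e^{-2Kt}$ and integrate. Here $\Phi_2(0)\lesssim\lambda$ by \eqref{hyp}, and Lemma~\ref{lem:res} gives
\[
\eps\|mF\|_{1,\eps}\lesssim\lambda+\eps^{\frac12}\|A_2\|+\|\we\|+\eps\|\nabla\we\|.
\]
Finally, the equation shows $\|\omega\p_t\phi\|\lesssim\Phi_3+\eps\|mF\|_{1,\eps}$.
\end{proof}

\section{Estimates for the Navier--Stokes Part}\label{sec:NS}

\subsection{The Shear Corrector}

Let $\nu_z=\nu(\theta_z)$ and $\nu_y=\nu(\theta_y)$. Choose a smooth $\chi_1(t)$ with $\chi_1=0$ for $t\leq\eps$, $\chi_1=1$ for $t\geq2\eps$ and $|\chi_1'|\lesssim1/\eps$. We define
\begin{gather*}
\bbeta=(\nu_z^{-1}-\nu_y^{-1})\mathbf a,\qquad\mathbf j=\int_{-2\delta}^r\bbeta\sd r',\qquad\chi=\chi_1(t)\zeta\big(r\sqrt{T_0/t}\big),\\
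\bb_0=\chi\mathbf j,\qquad\bb_1=-\mathcal B(G_\eps+\Div\bb_0),\qquad\bb=\bb_0+\bb_1,\qquad\tw=\we-\bb .
\end{gather*}
Then $\tw$ is divergence free and vanishes on $\p\Omega$. Moreover, $|\bbeta|+\omega|\nabla\bbeta|\lesssim1$.

\begin{lem}\label{lem:corr}
We have $\nabla\bb=\chi_1\bbeta\otimes\no+\bM$, and
\begin{align*}
\|\p_t\bb\|_Y+\|(\bM,\omega\nabla\bM,\omega^{3/2}\nabla^2\bb)\|+\|\bb\|_6+\|\bb\|_{L^{4,\infty}}&\lesssim\cH+\lambda,\\
\|(\bb,\omega\nabla\bb,\omega\bM)\|&\lesssim t_\eps^{\frac14}\|A_1\|+\lambda,\\
\|\bb\|_{L^{2,\infty}}&\lesssim\|A_1\|+\|G_\eps\|.
\end{align*}
\end{lem}

\begin{proof}
Lemma~\ref{lem:shift} and (A2) give $\bbeta,\eps\nabla\bbeta=\cO(A_0)$, $\nabla_s\bbeta=\cO(A_1)$ and $\dot\bbeta=\cO(A_2)$. Since $\p_r\mathbf a$ is bounded, they also give $\nabla_s^2\bbeta=\p_r(W_1\mathbf a)+\cO(A_2)$. Hence
\[
|\mathbf j|\lesssim A_0,\qquad|\nabla_s\mathbf j|\lesssim A_1,\qquad|\dot{\mathbf j}|\lesssim A_2,\qquad|\nabla_s^2\mathbf j|\lesssim A_2+|W_1|.
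\]
On the support of $\bbeta$ we have $\chi=\chi_1$. The support of $\chi$ lies in $|r|\lesssim t_\eps^{1/2}$, where $\omega\lesssim t_\eps^{1/2}$. Moreover, $|\p_r^j\chi|\lesssim t_\eps^{-j/2}$ and $|\dot\chi|\lesssim t_\eps^{-1}$. Therefore
\[
\nabla\bb_0=\chi_1\bbeta\otimes\no+\bM_0,\qquad\p_t\bb_0=\chi_1\p_tr\,\bbeta+\mathbf e,
\]
where $\bM_0$ and $\mathbf e$ vanish outside the support of $\chi$ and satisfy
\begin{gather*}
|\bM_0|\lesssim t_\eps^{-\frac12}A_0+A_1,\qquad|\mathbf e|\lesssim t_\eps^{-1}A_0+A_2,\\
|\nabla\bM_0|\lesssim t_\eps^{-1}A_0+t_\eps^{-\frac12}A_1+A_2+|\nabla_s\bbeta|+|W_1|.
\end{gather*}
Integration in $r$ and \eqref{Oest} give
\[
\|(\bM_0,\omega\nabla\bM_0,\mathbf e,\omega^{3/2}\nabla\bbeta)\|+\|\bbeta\|_Y\lesssim\cH,\qquad\|(\bb_0,\omega\bM_0,\omega\bbeta)\|\lesssim t_\eps^{\frac14}\|A_1\|.
\]
Also $\|A_0\|_6\lesssim\|A_1\|+\eps\|A_2\|\lesssim\cH$. This proves all claims for $\bb_0$.

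Because $\mathbf j$ and $\bbeta$ are tangential, we have $|\Div\bb_0|=|\operatorname{tr}\bM_0|\lesssim\chi A_1$ and $\Div(\p_tr\,\bbeta)=\cO(A_1)$. Thus
\[
\|\Div\bb_0\|\lesssim t_\eps^{\frac14}\|A_1\|,\qquad\|\omega\nabla\Div\bb_0\|+\|\p_t\Div\bb_0\|_{(H^1)'}\lesssim\cH .
\]
By (A3) the same norms of $G_\eps$ are $O(\lambda)$. Now \eqref{lift} and \eqref{trace} give the claims for $\bb_1$, with $\bM=\bM_0+\nabla\bb_1$.
\end{proof}

\subsection{The Equation for the Corrected Error}

\begin{lem}\label{lem:force}
With a suitable pressure $q$,
\begin{equation}\label{weq}
\p_t\tw-\Div(2\nu(c_\eps)D\tw)+\nabla q=\ff_0+\ff_1,\qquad\ff_1=-\ve_\eps\cdot\nabla\we-\we\cdot\nabla\ve_A,
\end{equation}
where
\begin{align*}
\|\ff_0\|_{H^{-1}}&\lesssim\lambda+\cH+\Phi_3,&
\|\omega\ff_0\|&\lesssim\lambda+\cH+\Phi_3+\|\nabla\phi\|_\infty\big(\lambda+t_\eps^{\frac14}\|A_1\|+\Phi_2\big),\\
\|\ff_1\|_{H^{-1}}&\lesssim\lambda+\cH+\|\tw\|+\eta\|\nabla\tw\|,&
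\|\omega\ff_1\|&\lesssim\lambda+\cH+\|\nabla\tw\|+\eta\|\omega\nabla^2\tw\|.
\end{align*}
\end{lem}

\begin{proof}
We have $\|\ff_1\|_{H^{-1}}\lesssim\|\we\|+\|\we\|_3\|\we\|_6$ and
\[
\|\omega\ff_1\|\lesssim\|(\we,\omega\nabla\we)\|+\|\we\|_3\|\omega(\nabla\tw,\bM)\|_6 .
\]
So the bounds for $\ff_1$ follow from \eqref{boot}, Lemma~\ref{lem:corr} and Sobolev's inequality. Modulo gradients, $\ff_0=-\p_t\bb-\mathbf R_\eps+\Div\mathbb V-\Div\mathbb C$, where
\[
\mathbb V=2\nu(c_\eps)D(\ve_A+\bb)-2\nu(c_A)D\ve_A,\qquad\mathbb C=\eps(\nabla c_\eps\otimes\nabla c_\eps-\nabla c_A\otimes\nabla c_A).
\]
The first two terms are $O(\lambda+\cH)$ in $Y$.

\emph{Step 1: Viscous stress.} Let $\mathbb F=2(\nu_z-\nu_y)D\ve_A$. By \eqref{shear}, up to a multiple of $\mathbf I$ we have $\mathbb V=\chi_1\mathbb F^\btau+(1-\chi_1)\mathbb F+\mathbb V_1$, where
\[
\mathbb V_1=2\big(\nu(c_\eps)-\nu(\bc)+\nu_1\big)D\ve_A+2\chi_1(\nu(c_\eps)-\nu_z)\sym(\bbeta\otimes\no)+2\nu(c_\eps)\sym\bM
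\]
and $\nu_1=\nu(\bc)-\nu_z-\nu(c_A)+\nu_y$. By Lemma~\ref{lem:shift}, $\Div\mathbb F^\btau=\cO(A_1)$. The term $(1-\chi_1)\mathbb F$ is present only for $t\leq2\eps$, and then
\[
\|(\mathbb F,\omega\nabla\mathbb F)\|\lesssim\eps^{-\frac12}\|A_0\|\lesssim t_\eps^{-\frac12}\|A_0\|\lesssim\cH .
\]
Next, $|\nu_1|+\eps|\nabla\nu_1|\lesssim\eps^2(|U|+\eps|\nabla U|)$ and $c_\eps-\theta_z=\phi+\eps^2c_2$. Hence \eqref{cbar} and Lemma~\ref{lem:corr} give
\[
\|\mathbb V_1\|\lesssim\|\phi\|+\cH+\lambda,\qquad\|\omega\nabla\mathbb V_1\|\lesssim\|(\phi,\omega\nabla\phi)\|+\cH+\lambda+\|\nabla\phi\|_\infty\|\omega\bM\|.
\]

\emph{Step 2: Capillary stress.} We write $\mathbb C=\nabla\Theta_z\otimes\nabla z-\nabla\Theta_y\otimes\nabla y+\mathbb C_1$ with
\[
\mathbb C_1=2\eps\sym(\nabla\bc\otimes\nabla\phi)+\eps\nabla\phi\otimes\nabla\phi+2\eps^3\sym(\nabla U\otimes\nabla c_2).
\]
We use $\|\nabla\phi\|_4^2\lesssim\|\phi\|_\infty\|\phi\|_{H^2}$, the boundedness of $\phi$, \eqref{cbar} and Lemma~\ref{lem:shift}. They yield
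\[
\|\mathbb C_1\|\lesssim\Phi_3+\cH,\qquad\|\omega\nabla\mathbb C_1\|\lesssim\Phi_3+\cH+\|\nabla\phi\|_\infty\Phi_2 .
\]
For the remaining part, consider the bilinear expression
\[
\mathbb T(\Psi,\psi)=(\nabla\Psi\cdot\nabla\psi)\mathbf I-\nabla\Psi\otimes\nabla\psi,\qquad\Div\mathbb T(\Psi,\psi)=(\nabla^2\psi-\Delta\psi\,\mathbf I)\nabla\Psi .
\]
Up to a multiple of $\mathbf I$, we have $\mathbb C_1-\mathbb C=\mathbb T(\Theta_z,k)+\mathbb T(\Xi,y)$ with $\Xi=\Theta_z-\Theta_y$. Modulo a gradient, $\Div\mathbb T(\Xi,y)=\nabla^2y\nabla\Xi+\Xi\nabla\Delta y$. This is $\cO(A_1)$ by Lemma~\ref{lem:shift}, because $(\nabla^2y)\no=O(\eps)$.

For $\mathbb T=\mathbb T(\Theta_z,k)$, \eqref{kest} gives $\mathbb T=\cO(A_1)$ and $\Div\mathbb T=\cO(A_2)$. Hence $\|\omega\Div\mathbb T\|\lesssim\eps^{1/2}\|A_2\|\lesssim\cH$. Let $\|\varphi\|_{H^1_0}\leq1$, and let $\varphi_1$ be the mollification of $\varphi$ at scale $t_\eps^{1/2}$. By \eqref{trace}, $\|\varphi-\varphi_1\|_{L^{2,\infty}}\lesssim t_\eps^{1/4}$ and $\|\nabla\varphi_1\|_{L^{2,\infty}}\lesssim t_\eps^{-1/4}$. Integrating by parts in the term with $\varphi_1$, we obtain
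\[
|(\Div\mathbb T,\varphi)|\lesssim t_\eps^{\frac14}\|A_2\|+t_\eps^{-\frac14}\|A_1\|\leq\cH .\qedhere
\]
\end{proof}

\subsection{Weighted Second Order Estimates}

\begin{lem}\label{lem:weighted}
If $\|\omega\nabla\phi\|_3\leq\eta$ on $[0,T]$, then
\[
\tfrac{\mathrm d}{\mathrm dt}\|\omega\nabla\tw\|^2+c\|\omega(\nabla^2\tw,\p_t\tw)\|^2\lesssim\mathcal E^2,\qquad\mathcal E:=\|\nabla\phi\|_\infty\|\omega\nabla\tw\|+\|\nabla\tw\|+\|\ff_0\|_Y+\cH+\lambda .
\]
\end{lem}

\begin{proof}
Write $\nu=\nu(c_\eps)$. Let $\mathcal A=-\Delta\tw+\nabla\pi\in L^2_\sigma(\Omega)$ be the Helmholtz projection of $-\Delta\tw$, where $\int\pi=0$. Then $\pi$ is harmonic. Put $Z=\|\nabla\tw\|+\|\nabla\tw\|_{L^2(\p\Omega)}$.

Testing with $\nabla\varphi$, where $\Delta\varphi=\pi$ and $\p_{\no_{\p\Omega}}\varphi=0$, shows $\|\pi\|\lesssim Z$. Since $\omega\geq\delta$ near $\p\Omega$, the trace inequality gives $Z\leq\mu\|\omega\nabla^2\tw\|+C_\mu\|\nabla\tw\|$ for every $\mu>0$. By Lemma~\ref{lem:stokes} and interior estimates for $\pi$, it follows that
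\begin{equation}\label{Aest}
\|\omega\nabla^2\tw\|+\|\pi\|_6\lesssim\|\omega\mathcal A\|+\|\nabla\tw\|,\qquad Z\leq\mu\|\omega\mathcal A\|+C_\mu\|\nabla\tw\|.
\end{equation}

Let $\bxi\in L^2_\sigma(\Omega)$, and let $\omega^2\bxi-\nabla\varphi$ be the Helmholtz projection of $\omega^2\bxi$. Then $\Delta\varphi=\bxi\cdot\nabla\omega^2$ with homogeneous Neumann data, so $\|\nabla\varphi\|_{H^1}\lesssim\|\omega\bxi\|$. We test \eqref{weq} with $\omega^2\bxi-\nabla\varphi$. The pressure drops out, and $(\p_t\tw,\nabla\varphi)=0$. Integration by parts in the viscous term, and a cut-off near $\p\Omega$ in the forces, bound the other terms containing $\nabla\varphi$ by
\[
C(Z+\|\ff_0+\ff_1\|_Y)\|\omega\bxi\|.
\]
In the terms containing $\omega^2\bxi$ we use
\[
\Div(2\nu D\tw)=-\nu\mathcal A+\nu\nabla\pi+2(D\tw)\nabla\nu,\qquad\omega|\nabla\nu|\lesssim1+\omega|\nabla\phi|.
\]
In particular,
\[
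|(\nu\nabla\pi,\omega^2\bxi)|=|(\pi\bxi,\nabla(\omega^2\nu))|\lesssim(\|\pi\|+\eta\|\pi\|_6)\|\omega\bxi\|.
\]
With \eqref{Aest} and Lemma~\ref{lem:force} we arrive at
\[
|(\p_t\tw+\nu\mathcal A,\omega^2\bxi)|\leq(\mu\|\omega\mathcal A\|+C_\mu\mathcal E)\|\omega\bxi\|
\]
for any fixed $\mu>0$ and small $\eps$. The choice $\bxi=\p_t\tw$ gives $\|\omega\p_t\tw\|\lesssim\|\omega\mathcal A\|+\mathcal E$. For $\bxi=\mathcal A$, integration by parts gives
\[
(\p_t\tw,\omega^2\mathcal A)\geq\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|\omega\nabla\tw\|^2-CZ\|\omega\p_t\tw\|-C\|\nabla\tw\|^2 .
\]
We conclude by choosing $\mu$ small and using \eqref{Aest}.
\end{proof}

\section{Convergence Result}\label{sec:conv}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}}

We fix $p\geq6$ with $\frac3p\leq\min\{N-N',\frac N4,\frac18\}$ and put $\kappa'=\eps^{-3/p}\kappa$. Then $\kappa'\leq\min\{\eta^{3/2},\lambda/\eps,\eps^{N'}\}$. Assume that \eqref{boot} holds on $[0,T]$.

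\medskip\noindent
\emph{Step 1: Energy-type estimates.} We have $\tw|_{t=0}=\we_0+\mathcal BG_\eps|_{t=0}$, so $\|(\tw,\omega\nabla\tw)|_{t=0}\|\lesssim\lambda$. Let $X=X_{2,\frac14}$ and
\[
\mathcal W=\sup_te^{-Kt}\|\tw\|+\tn{\|\nabla\tw\|+K^{\frac12}\|\tw\|}.
\]
We test \eqref{weq} with $e^{-2Kt}\tw$. For large $K$, Lemma~\ref{lem:force} gives $\mathcal W\lesssim\lambda+\tn{\cH+\Phi_3}$. By Propositions~\ref{prop:X} and~\ref{prop:Phi} and Lemma~\ref{lem:corr},
\[
\mathcal W\lesssim\lambda+X+(K^{-\frac12}+\eps)\mathcal W .
\]
On the other hand, Lemma~\ref{lem:local} gives $[E\we]_q\lesssim\|\we\|_{L^{q,\infty}}$. Hence Proposition~\ref{prop:X}, \eqref{trace} and Lemma~\ref{lem:corr} yield
\[
X\lesssim\lambda+K^{-\frac14}\mathcal W+K^{-\frac12}X .
\]
We now fix $K$ so large that these inequalities give $\mathcal W+X\lesssim\lambda$, and that Proposition~\ref{prop:X} applies with the exponents $2$, $4$ and $p$. From here on the factor $e^{-Kt}$ can be dropped. Since $\frac{\mathrm d}{\mathrm dt}(t_\eps^{1/2}\|h\|_{H^1}^2)\lesssim\cH^2$, we obtain
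\begin{equation}\label{step1}
\begin{split}
&\sup_t\big(\|\tw\|+t_\eps^{\frac14}\|A_1\|+\Phi_2\big)\\
&\qquad+\big\|\,\|\nabla\tw\|+\cH+\Phi_3+\|\omega\p_t\phi\|+\|\we\|_6+\|\we\|_{L^{4,\infty}}\big\|_{L^2(0,T)}\lesssim\lambda .
\end{split}
\end{equation}

\medskip\noindent
\emph{Step 2: Pointwise estimates for $h$.} By \eqref{step1} and Proposition~\ref{prop:X} we have $X_{4,\frac14}\lesssim\lambda$. Lemma~\ref{lem:heat} and \eqref{gest} then give
\begin{equation}\label{hinf}
\|h(t)\|_\infty\lesssim\Big(\int_0^t(t-t')^{-\frac12}t'^{-\frac12}\sd t'\Big)^{\frac12}X_{4,\frac14}\lesssim\lambda .
\end{equation}
Lemma~\ref{lem:local} gives $[E\we]_p\lesssim\eps^{-1/2}[E\we]_4$. Hence $X_{p,0}+\sup_t[\phi]_p\lesssim\kappa$, and by the same lemma
\begin{equation}\label{phiinf}
\sup_t[\phi]_\infty+\|\eps^{-1}[\phi]_\infty\|_{L^2(0,T)}\lesssim\kappa'.
\end{equation}
We use \eqref{gest} and the last estimate of Lemma~\ref{lem:heat} for $j\leq3$, and split the integral at $t-t'=\eps^2$. The derivatives of $\p_th$ are estimated by \eqref{heq}. The result is
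\begin{equation}\label{Ainf}
A_1+\eps A_2\lesssim\kappa'|\ln\eps|^{\frac12}.
\end{equation}

\medskip\noindent
\emph{Step 3: Pointwise estimates for $\phi$.} We write \eqref{phieq} as $\p_t\phi-\Delta\phi+\eps^{-2}\phi=F_\infty+F_6+F_p$, where $F_6=-\we\cdot\nabla c_\eps$ and $F_p=F'$. Then
\begin{gather*}
\|F_\infty\|_\infty\lesssim\eps^{-2}\|\phi\|_\infty+\|\nabla\phi\|_\infty+\lambda/\eps,\\
\|F_6\|_6\lesssim\|\we\|_6(\eps^{-1}+\|\nabla\phi\|_\infty),\qquad\|F_p\|_p\lesssim\eps^{-1}(\|A_2\|_p+\lambda).
\end{gather*}
For $q>3$, $j=0,1$ and $t\leq T_0$ we have $\|\nabla^je^{t\Delta}\|_{L^q\to L^\infty}\lesssim t^{-j/2-3/(2q)}$. Let
\[
\mathcal I=\|\nabla\phi\|_{L^2(0,T;L^\infty)}+\|\phi\|_{L^\infty(Q_T)},
\]
which is finite. Duhamel's formula gives
\[
\mathcal I\lesssim I_0+\|u_0\|_\infty+\sum_{q\in\{6,p,\infty\}}\eps^{1-\frac3q}\|F_q\|_{L^2(0,T;L^q)}.
\]
By Lemma~\ref{lem:local} and \eqref{phiinf}, $\eps^{-1}\|\phi\|_{L^2(0,T;L^\infty)}\leq\mu\mathcal I+C_\mu\kappa'$. By \eqref{boot} and \eqref{step1}, the term with $F_6$ is $O(\kappa+\eta\mathcal I)$. The term with $F_p$ is $O(\kappa')$, since $X_{p,0}\lesssim\kappa$. Absorbing $\mathcal I$ and using Lemma~\ref{lem:data}, we find
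\begin{equation}\label{Iest}
\mathcal I\lesssim\min\big\{\lambda/\eps,\ \kappa'+|\ln\eps|^{\frac12}\|u_0\|_\infty\big\}\lesssim1 .
\end{equation}
The last inequality is the only place where the additional assumption for $N<\frac12$ is used.

\medskip\noindent
\emph{Step 4: Second order estimates and continuation.} By interpolation, $\|\omega\nabla\phi\|_3\lesssim\eps^{-1/2}\Phi_2\lesssim\kappa$, so Lemma~\ref{lem:weighted} applies. Lemma~\ref{lem:force}, \eqref{step1} and \eqref{Iest} give $\|\ff_0\|_{L^2(0,T;Y)}\lesssim\lambda$. By Gronwall's inequality, \eqref{Iest} and Lemma~\ref{lem:corr},
\begin{equation}\label{wfinal}
\|(\we,\omega\nabla\we)\|_{L^\infty(0,T;L^2)}+\|(\omega^{3/2}\nabla^2\we,\omega\p_t\we)\|_{L^2(Q_T)}\lesssim\lambda .
\end{equation}
Since $\lambda\leq\eps^{1/2}\eta^2$, the estimates \eqref{hinf}, \eqref{phiinf}, \eqref{Ainf} and \eqref{wfinal} show that \eqref{boot} holds on $[0,T]$ with $\eta/2$ in place of $\eta$. This is true for all $\eps\leq\eps_0$, where $\eps_0$ does not depend on $T$.

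At $t=0$, \eqref{boot} holds with $\eta/2$ by \eqref{hyp}, Lemmas~\ref{lem:local} and~\ref{lem:data}, and \eqref{gest}. All quantities in \eqref{boot} are continuous in time. Moreover, \eqref{step1} and \eqref{wfinal} bound $\|\ve_\eps\|_{H^1}+\|c_\eps\|_{H^2}$. Therefore the solution and $h$ exist on $[0,T_0]$, and all estimates hold with $T=T_0$.

\medskip\noindent
\emph{Step 5: Conclusion.} We have $u=U+\phi$. By \eqref{step1}, the norms in \eqref{convc} of $\phi$, taken with the weight $\omega$, are $O(\lambda)$. By Lemma~\ref{lem:shift},
\[
U,\ \eps\nabla U=\cO(A_0),\qquad\nabla_\btau U,\ \eps\p_tU,\ \eps\nabla_\btau\nabla U,\ \eps^2\nabla^2U=\cO(A_1+\eps A_2).
\]
Here $A_0\lesssim\lambda$ by \eqref{hinf} and \eqref{Ainf}, and $\|A_1+\eps A_2\|\lesssim\cH$. By \eqref{Oest} the same norms of $U$ are $O(\eps^{-1/2}\lambda)=O(\eps^N)$. Together with \eqref{wfinal}, this proves \eqref{convc} and \eqref{convv} with the weight $\omega$.

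By \eqref{hinf}, $\eps+(|d_\Gamma|-R_1\lambda)_+\lesssim\omega$ for large $R_1$, which gives part~2. If $N\geq\frac12$, then $|h|\lesssim\eps$, and so $\oeps\lesssim\omega$. Moreover, $|u|\lesssim A_0/\eps+\mathcal I\lesssim\lambda/\eps$. This gives part~1. Finally, $\bc=\theta_0((y-h)/\eps)+O(A_1^2+\eps^2)$. Hence part~3 follows from \eqref{Ainf} and \eqref{Iest} with $h_\eps=\eps h_A+h$. \qed

\medskip
For Corollary~\ref{cor} we use the approximate solution of Proposition~\ref{prop:approx}, part~2. Then $u_0=O(\eps^\infty)$, and $\|(\ve_A-\ve,\oeps\nabla(\ve_A-\ve))\|\lesssim\eps$ for all $t$. So Theorem~\ref{thm:main} applies with $N=\frac12$, and \eqref{convv} and \eqref{profile} give the claim. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Choose a divergence free $\boldsymbol\psi\in C_0^\infty(\Omega)^d$ with $\boldsymbol\psi\cdot\no\not\equiv0$ on $\Gamma_0$, and $\varphi_0\in C_0^\infty(\Omega)$ with $\int_{\Omega^+(0)}\boldsymbol\psi\cdot\nabla\varphi_0\neq0$. Let
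\[
\ve_{0,\eps}=(\ve_A-\mathcal BG_\eps)|_{t=0}+\lambda\boldsymbol\psi,\qquad
c_{0,\eps}=\begin{cases}\theta_y|_{t=0}&\text{if }N\leq1,\\c_A|_{t=0}&\text{if }N>1.\end{cases}
\]
By (A1) and \eqref{lift}, these data satisfy \eqref{oldhyp} and the assumptions of Theorem~\ref{thm:main}. We have $\tw|_{t=0}=\lambda\boldsymbol\psi$. Since the approximate solution has order larger than $N$, its residuals satisfy (A3) with $o(\lambda)$ in place of $\lambda$. In particular $\|\we_0\|\gtrsim\lambda$.

\medskip\noindent
\emph{Step 1: The layer moves.} We claim that $\|h\|_{L^2(\Sigma\times(0,T_0))}\gtrsim\lambda$. Otherwise $h/\lambda\to0$ in $L^2$ along a sequence $\eps\to0$.

Let $\varphi=\varphi_0(x)\varphi_1(t)$ with $\varphi_1\in C_0^\infty(0,T_0)$. On the support of $\varphi_1$, the bound $X_{2,\frac14}\lesssim\lambda$ shows that $A_2$ and $\eps^{-3/2}\phi$ are $O(\lambda)$ in $L^2$. By interpolation, $A_1=o(\lambda)$ in $L^2$ there, and $g/\lambda\rightharpoonup0$ weakly in $L^2$.

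We test \eqref{phieq} with $\theta'_z\varphi$. From $\theta'''=f''(\theta)\theta'+O(\eps^\infty)$, \eqref{boot} and \eqref{kest} we get
\[
\big(-\p_t-\ve_A\cdot\nabla-\Delta+\eps^{-2}f''(\bc)\big)(\theta'_z\varphi)=O(\eta\eps^{-2}E)+O(\eps^\infty).
\]
So the corresponding terms contribute $O(\eta\lambda)$. The term $\we\cdot\nabla\phi$, after an integration by parts, and the Taylor remainder of $f'$ contribute $O(\eps\lambda^2)$. The terms $S_\eps$ and $F'$ contribute $o(\lambda)$ by Lemma~\ref{lem:res}. So does $\cK\phi=-\eps^{-1}\theta'_zg$, because $\eps^{-1}\int\theta_z'^2\varphi J\sd r$ converges uniformly.

The only remaining term is $\we\cdot\nabla\bc$. Hence $\iint\varphi\,\we\cdot\nabla\Theta_z=o(\lambda)$. By the last estimate of Lemma~\ref{lem:corr} we may replace $\we$ by $\tw$, and then integrate by parts:
\[
\iint\Theta_z\,\tw\cdot\nabla\varphi=o(\lambda).
\]
By \eqref{weq} and \eqref{step1}, $\tw/\lambda$ is bounded in $L^\infty(0,T_0;L^2_\sigma)$, and its time derivative is bounded in $L^2(0,T_0;(H^1_0\cap L^2_\sigma)')$. A subsequence therefore converges in $C_w([0,T_0];L^2)$ to some $\mathbf W$ with $\mathbf W(0)=\boldsymbol\psi$. Moreover, $\Theta_z\to\sigma\chi_{\Omega^+}$ in $L^2$. Thus the continuous function $t\mapsto\int_{\Omega^+(t)}\mathbf W\cdot\nabla\varphi_0$ vanishes identically. At $t=0$ this contradicts the choice of $\varphi_0$.

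\medskip\noindent
\emph{Step 2: Lower bounds.} By Step 1 and \eqref{hinf}, we have $|h|\geq c\lambda$ on a subset of $\Sigma\times(0,T_0)$ of measure at least $c$. Fix $\rho_0$ such that $\theta_0''\not\equiv0$ on $[-\rho_0,\rho_0]$. Let $\mathcal Z$ be the set of points over this subset with $|z|\leq\rho_0\eps$. Then $|\mathcal Z|\simeq\eps$.

On $\mathcal Z$ we have $|y-z|\geq|h|-C\eps A_1^2\gtrsim\lambda$ by \eqref{Ainf}, and hence $|U|\gtrsim\min\{\lambda/\eps,1\}$. Since $\|\phi\|_{L^2(Q_{T_0})}\lesssim\eps\lambda$ by \eqref{step1}, we obtain
\[
\|u\|_{L^2(\mathcal Z)}\gtrsim\eps^{\frac12}\min\{\lambda/\eps,1\}.
\]
This gives the lower bounds in $L^2$ and in $L^\infty$.

Now let $N<\frac12$, so that $\lambda/\eps\to\infty$. On $\mathcal Z$ we then have $\oeps\gtrsim\lambda$ and $\eps^2\p_r^2U=\theta_0''(z/\eps)+o(1)$. Moreover, $\|\nabla^2\phi\|_{L^2(Q_{T_0})}\lesssim\lambda/\eps$ by \eqref{step1}. Consequently,
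\[
\|\oeps^2\nabla^2u\|_{L^2(Q_{T_0})}\gtrsim\lambda^2\big(c\eps^{-\frac32}-C\lambda/\eps\big)\gtrsim\eps^{2N-\frac12}.
\]
This completes the proof. \qed

\end{document}
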